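\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\net}{\mathop{\rm net}\nolimits}
\newcommand{\osc}{\mathop{\rm osc}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Net scheme dependence of running couplings\\[1mm]
in extra dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}
\begin{center}
{\sc\large Abstract}
\end{center}

\noindent
We determine how much scheme dependence can survive finite renormalization in
the 1-loop running of a scalar coupling with Kaluza-Klein thresholds. The
analysis covers all monotone cutoffs, all scales and all flat tori. The answer
is governed by the width $\Delta$ of the cutoff, a number fixed by the
coefficient of the power law. In five dimensions we obtain explicit bounds with
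optimal constants. In total dimension $5\le D\le 8$ the largest net difference
between schemes of width at most $\Delta$ is of exact order
$\Delta^{(9-D)/4}+\Delta$. For $D\ge 9$ it is infinite on every torus, even among
smooth cutoffs of arbitrarily small width. We also bound the scheme dependence
of the prediction for $\alpha_3(M_Z)$ in power law unification, and find that it
stays under control in every dimension.

\section{RG in flat extra dimensions}

Above a compactification scale, the thresholds of the Kaluza-Klein (KK) modes
add up to a power law running of the couplings \cite{ddg}. The coefficient of the
power depends on the regulator \cite{ktz,ops}, so one has to ask what remains
of this dependence after the coupling is redefined. Kubo, Terao and Zoupanos
\cite{talk,ktz} compared the Exact RG (ERG), proper time (PT) and momentum
subtraction (MOM) schemes in a five dimensional scalar theory. They found
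numerically that the remainder is small, and they expected this to be a general
feature of KK theories.

Later work has identified calculable terms by effective field theory matching
\cite{cprt,hw} and has constructed regulators that respect the higher
dimensional symmetries \cite{bd}. Most recently, universal and cutoff dependent
terms have been separated in the asymptotic expansion of mode sums, for general
but fixed cutoff profiles \cite{mich,hm}. To our knowledge, no bound is available
that holds through the threshold region and uniformly in the profile. Here we
find the exact order of the best such bound. It confirms the expectation of
\cite{ktz} for narrow cutoffs in up to eight dimensions, and shows that no
uniform bound exists in nine or more.

Consider the massless $\lambda\phi^4/4!$ theory on $M_4\times T^\delta$, with
$D=4+\delta$. The KK masses are $m_n=|n|/R$, where $n$ runs over an arbitrary
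lattice $\Gamma\subset\mathbb R^\delta$ of unit covolume. We put
$L=R\Lambda=e^t$. A {\em scheme} multiplies the integrand $(p^2+m_n^2)^{-2}$ of
the 1-loop bubble by $W(x)$, where $x=(p^2+m_n^2)/\Lambda^2$ and $W$ is
nondecreasing from 0 to 1. Differentiating with respect to $\Lambda$ gives
\begin{equation}
\frac{d\lambda}{dt}=b\,\epsilon(t)\lambda^2,\qquad b=\frac{3}{16\pi^2},\qquad
\epsilon(t)=\sum_{n\in\Gamma}\int dW(x)\Big(1-\frac{|n|^2}{xL^2}\Big)_+ .
\end{equation}
We regard $dW$ as a probability distribution $\mu$ for $u=\frac12\ln x$, and
write $\av{\cdot}$ for its averages. We assume only that $\av{|u|}$ and
$\av{e^{\delta u}}$ are finite. The sharp cutoff, $u=0$, is denoted by $\sharp$.
It has
\begin{equation}
\epsilon_\sharp=\sum_{|n|<L}\Big(1-\frac{|n|^2}{L^2}\Big),\qquad
G_\sharp=t+\sum_{0<|n|<L}\Big[\ln\frac{L}{|n|}
-\frac12\Big(1-\frac{|n|^2}{L^2}\Big)\Big],
\end{equation}
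with $dG_\sharp/dt=\epsilon_\sharp$. In a general scheme the running coupling is
\begin{equation}
\frac1{\lambda(t)}={\rm const}-b\,G_\mu(t),\qquad G_\mu(t)=\av{G_\sharp(t+u)} .
\end{equation}
For large $t$ we have $\epsilon_\mu\simeq B_\mu e^{\delta t}$. Here
$B_\mu=B_\sharp\av{e^{\delta u}}$, and $B_\sharp$ is $2/(\delta+2)$ times the
volume of the unit ball.

A rescaling of $\Lambda$ translates $u$. It leaves invariant the {\em width}
\begin{equation}
\Delta_\mu=\frac1\delta\ln\av{e^{\delta u}}-\av{u}\ \ge 0,
\end{equation}
which vanishes only for a sharp cutoff. We call a scheme {\em centered} if
$\av u=0$. All centered schemes have the same four dimensional limit $G_\mu\simeq t$,
and for them $B_\mu=B_\sharp e^{\delta\Delta_\mu}$. Thus the width can be read off
from the coefficient of the power law.

The three types of scheme just mentioned belong to this class. The scheme
ERG$_k$ of \cite{ktz}, with $k$ a positive integer and $2k+2>\delta$, has
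\begin{equation}
W(x)=\Big(\frac{x^{k+1}}{1+x^{k+1}}\Big)^2,\qquad
\av{e^{pu}}=\frac{(1+z)\pi z}{\sin\pi z},\quad z=\frac{p}{2k+2}.
\label{erg}
\end{equation}
Its width is of exact order $k^{-2}$. The PT scheme has $dW=xe^{-x}dx$, so that
$\av{e^{pu}}=\Gamma(2+p/2)$. The MOM scheme, which exists for $\delta=1$, is the
profile (\ref{erg}) at $k=0$ with $\Lambda^2$ replaced by $\xi(1-\xi)\Lambda^2$,
averaged over the Feynman parameter $\xi$. It has $\av{e^u}=3\pi^2/32$ and
$\av u=-1/2$.

\section{Scheme dependence}

At 1-loop order the finite renormalization of \cite{ktz} adds a multiple of
$R\Lambda$ to $1/\lambda$. We allow any polynomial $P$ in $R\Lambda$ and any
rescaling of $\Lambda$, and define the net difference by
\begin{equation}
\net(\mu,\nu)=\inf_{s,P}\ \sup_{t\in\mathbb R}
\big|G_\mu(t)-G_\nu(t+s)-P(e^t)\big| .
\end{equation}
The unremovable difference in $1/\lambda$ is then $b\,\net(\mu,\nu)$. The net
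difference is symmetric and obeys the triangle inequality. Our upper bounds use
only $P=c_0+c_1L^\delta$, while our lower bounds hold against all $P$.

\begin{theorem}
Let $D=5$ and let $\mu$ be any scheme.

{\rm (a)} Normalize $\Lambda$ so that $B_\mu=B_\sharp$. Then at every scale
\begin{equation}
-2\Delta_\mu\le G_\mu(t)-G_\sharp(t)\le 3\Delta_\mu ,
\label{env}
\end{equation}
and neither constant can be improved. In particular
$\net(\mu,\sharp)\le\frac52\Delta_\mu$.

{\rm (b)} If $\av{e^{-2u}}<\infty$, then
$\net(\mu,\sharp)\le\av u+\frac12\ln\av{e^{-2u}}$. The right hand side cannot be
multiplied by any constant smaller than 1.
\end{theorem}

The closed forms of Section 1 give $\Delta\simeq0.078$, $0.0082$, $0.073$ and
$0.42$ for ERG$_1$, ERG$_5$, PT and MOM. Hence any two of these schemes agree in
$1/\lambda$ to within $0.024$ at all scales, and the first three agree to within
$0.008$. This turns the observation of \cite{talk} into a proved bound.

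For general $D$, let $\net_{\max}(\Delta)$ be the supremum of $\net(\mu,\nu)$
over all pairs of schemes of width at most $\Delta$. From now on $c$ and $C$
denote positive constants that depend only on the lattice and on fixed
auxiliary choices.

\begin{theorem}
Let $T^\delta$ be any flat torus.

{\rm (a)} If $5\le D\le 8$, then for all $\Delta>0$
\begin{equation}
c\,\big(\Delta^{(9-D)/4}+\Delta\big)\le\net_{\max}(\Delta)
\le C\,\big(\Delta^{(9-D)/4}+\Delta\big).
\end{equation}
The ERG schemes attain this order: $\net({\rm ERG}_k,\sharp)$ is of exact order
$k^{-(9-D)/2}$.

{\rm (b)} If $D\ge9$, then $\net_{\max}(\Delta)=\infty$ for all $\Delta>0$.
More precisely, fix $j$ with $2j+2>\delta$. Then $\net({\rm ERG}_k,{\rm ERG}_j)$
is finite for each $k$, but tends to infinity with $k$. For $D\ge10$ it is at
least $c\,k^{(D-9)/2}$ when $k$ is large.
\end{theorem}

Part (a) also shows that the width cannot be dispensed with: even in five
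dimensions, broad cutoffs have arbitrarily large net differences.

For the proofs we subtract the power term and define
\begin{equation}
H(t)=G_\sharp(t)-\frac{B_\sharp}{\delta}e^{\delta t}-C_\Gamma,\qquad
H_\mu(t)=\av{H(t+u)} .
\end{equation}
The constant $C_\Gamma$ is fixed in Section 4. Since
$0\le G_\sharp(t)-t\le Ce^{\delta t}$ for all $t$, we have
\begin{equation}
H_\mu(t)=t+\av u-C_\Gamma+O(e^{\delta t}).
\label{ir}
\end{equation}
Write $\osc=\sup-\inf$. If $H_\mu$ and $H_\nu$ are bounded as $t\to+\infty$, the
polynomial $P$ must cancel the power terms up to a constant. Therefore
\begin{equation}
\net(\mu,\nu)=\tfrac12\inf_s\Omega(s),\qquad
\Omega(s)=\osc_{t\in\mathbb R}\big[H_\mu(t)-H_\nu(t+s)\big].
\label{osc}
\end{equation}
For $D\le8$ we shall see that $H_\mu(t)\to0$ as $t\to+\infty$ in every scheme.
Comparing the limits $t\to\pm\infty$ then gives, for centered schemes,
\begin{equation}
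|s|\le\Omega(s).
\label{shift}
\end{equation}

\section{Five dimensions}

The first step is a Taylor formula with a positive kernel.

\begin{lemma}
Let $p\ne0$, and suppose that $s=p^{-1}\ln\av{e^{pu}}$ is finite. There is a
positive measure $\Phi$ of total mass $(s-\av u)/p$, supported in the closed
convex hull of the support of $\mu$, such that
\begin{equation}
\av{F(t+u)}-F(t+s)=\int d\Phi(v)\,(F''-pF')(t+v)
\end{equation}
for every $C^1$, piecewise $C^2$ function $F$ with $F''-pF'$ bounded.
\end{lemma}

\begin{proof}
Variation of constants gives
\begin{align*}
F(t+u)-F(t+s)={}&\frac{e^{p(u-s)}-1}{p}\,F'(t+s)\\
&+\int_s^u dv\,\frac{e^{p(u-v)}-1}{p}\,(F''-pF')(t+v).
\end{align*}
The first term averages to zero. The kernel in the second has the sign of
$u-s$, so the oriented integral defines a positive measure. Its average is
$\Phi$, and the choice $F(t)=t$ gives the mass.
\end{proof}

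\begin{proof}[Proof of Theorem 1]
Let $N$ be the number of modes with $|n|<L$. Term by term,
$\epsilon_\sharp'+2\epsilon_\sharp=2N$. For $j<L<j+1$ we have $N=2j+1$ and
$\epsilon_\sharp=(2j+1)[1-j(j+1)/(3L^2)]$, while $B_\sharp=4/3$. Hence
\begin{equation}
G_\sharp''-G_\sharp'=(2j+1)\Big[\frac{j(j+1)}{L^2}-1\Big],\qquad
H''+2H'=4j+2-4L .
\label{saw}
\end{equation}
The first expression equals $-1$ for $j=0$. For $j\ge1$ it decreases from
$2+1/j$ to $-2+1/(j+1)$. Its supremum is therefore 3 and its infimum is $-2$.
Lemma 1 with $p=1$, $s=0$ and $F=G_\sharp$ gives (\ref{env}). If $\mu$ is
concentrated near $u=0$, so is $\Phi$. In that limit
$(G_\mu-G_\sharp)/\Delta_\mu$ tends to $G_\sharp''-G_\sharp'$ at every
noninteger $L$, so both constants are optimal.

The second expression in (\ref{saw}) lies in $[-2,2]$. Lemma 1 with $p=-2$ and
$F=H$ gives the bound in (b). To see that it is optimal, take $u=\pm\sigma$ with
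equal weights. The bound is then $\sigma^2+O(\sigma^4)$, so by (\ref{shift}) only
shifts $s=O(\sigma^2)$ can compete. At fixed noninteger $L$,
\[
H_\mu(t)-H(t+s)=\tfrac12\sigma^2H''(t)-sH'(t)+o(\sigma^2).
\]
At $L=1$ the function $H'$ is continuous and $H''$ jumps by 4. Comparing two
points on either side of the jump gives $\Omega(s)\ge(2-o(1))\sigma^2$. By
(\ref{osc}), $\net(\mu,\sharp)\ge(1-o(1))\sigma^2$.
\end{proof}

\section{Winding expansion}

The function $H$ is a Riesz mean of the error in counting lattice points. The
Bessel series for such means is classical \cite{cn,sw}, and we derive the form
that we need. Put
\begin{equation}
\alpha=\frac{9-D}{2},\qquad \vartheta=\frac{(\delta+3)\pi}{4},\qquad
\varphi(r)=\frac1\pi\,r^{\delta/2-1}J_{\delta/2+1}(2\pi r).
\end{equation}
The Fourier transform of $(1-|y|^2)_+$ on $\mathbb R^\delta$, at radius $r$, is
$r^{-\delta}\varphi(r)$ \cite{sw}. Smearing $(1-|y|^2e^{-2t})_+$ with a test
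function of $t$ produces a smooth function of $y$ with compact support. Poisson
summation therefore gives, in the sense of distributions,
\[
H'(t)=\sum_w|w|^{-\delta}\varphi(|w|L).
\]
Here and below $w$ runs over the nonzero vectors of the dual lattice $\Gamma^*$.

Integrating the asymptotic expansion of the Bessel function by parts, we obtain a
function $\Psi$ with $r\Psi'=\varphi$ such that, for every $M\ge1$ and $r\ge1$,
\begin{equation}
\Psi(r)=\frac{1}{2\pi^3}\,{\rm Im}\Big[e^{i(2\pi r-\vartheta)}
\sum_{j<M}c_jr^{-\alpha-j}\Big]+O(r^{-\alpha-M}),\qquad c_0=1 .
\label{psi}
\end{equation}
For a suitable constant $C_\Gamma$ we then have
\begin{equation}
H(t)=\sum_w|w|^{-\delta}\,\Psi(|w|L).
\label{wind}
\end{equation}
Indeed, the series converges as a distribution, since the oscillating terms in
(\ref{psi}) can be integrated by parts and the remainders are absolutely summable
once $\alpha+M>0$. The two sides have the same derivative.

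For $D\le8$ we have $\alpha>0$, and (\ref{wind}) converges absolutely. The
function $\Psi$ is bounded near $r=0$. One more integration by parts shows that,
for all $t$,
\begin{equation}
|H(t)|\le CL^{-\alpha},\qquad |H_1(t)|\le CL^{-\alpha-1},\qquad
H_1(t)\equiv-\int_t^\infty H .
\label{decay}
\end{equation}
With (\ref{ir}) this gives $H(t)=\min(t,0)+O(1)$. By dominated convergence,
$H_\mu(t)\to0$ as $t\to+\infty$ in every scheme, as stated in Section 2.

For lower bounds we isolate a single winding length. Fix a smooth $\psi\ge0$
supported in $(1,2)$ with $\int\psi=1$, and let
$\hat\psi(y)=\int\psi(x)e^{-2\pi ixy}dx$.

\begin{lemma}
For every $D$, as $T\to\infty$ and uniformly for $\omega$ in compact subsets of
$(0,\infty)$,
\begin{align}
A(T,\omega)&\equiv\int\frac{dL}{T}\,\psi(L/T)\,e^{-2\pi i\omega L}L^\alpha H(\ln L)
\nonumber\\
&=\sum_w a_w\,\hat\psi\big(T(\omega-|w|)\big)+O(T^{-1}),\qquad
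a_w=\frac{e^{-i\vartheta}}{4\pi^3 i}\,|w|^{-\delta-\alpha}.
\label{amp}
\end{align}
\end{lemma}

\begin{proof}
Insert (\ref{wind}) and (\ref{psi}) with $\alpha+M>0$. The remainders contribute
$O(T^{-M})$. The $j$-th term contributes constant multiples of
\[
T^{-j}\sum_w|w|^{-\delta-\alpha-j}\,\hat\psi_j\big(T(\omega\mp|w|)\big),
\qquad \psi_j(x)=x^{-j}\psi(x).
\]
Each $\hat\psi_j$ decreases rapidly. So the sums with the upper sign are uniformly
bounded, and those with the lower sign are smaller than any power of $1/T$. Only
the term $j=0$ with the upper sign can exceed $O(T^{-1})$.
\end{proof}

Let $\osc_T$ denote the oscillation over $T\le L\le2T$, and let $\ell$ be the
shortest length in $\Gamma^*$. By Lemma 2, $A(T,\ell)$ tends to
$a=\sum_{|w|=\ell}a_w\ne0$. Subtracting from $H$ a constant of polynomial size in
$T$ changes $A$ by less than any power of $1/T$. Hence, for all large $T$,
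\begin{equation}
\osc_TH\ge c\,T^{-\alpha}.
\label{low}
\end{equation}

\section{Up to eight dimensions}

We now prove Theorem 2(a). All schemes are taken to be centered.

\paragraph{Upper bound.}
By the triangle inequality it is enough to compare $\mu$ with $\sharp$.
Theorem 1 covers $D=5$, so let $0<\alpha<2$. We use two estimates. First,
$|\varphi|$ and $|r\varphi'|$ are at most $C\min(r^\delta,r^{2-\alpha})$.
Second, the sum of $|w|^{-\delta}$ over a shell $X\le|w|<2X$ is at most $C$ for
every $X>0$.

Fix $t$ and $0<\sigma\le1$. Put $r_w=|w|L$ and
$S=\sum_{r_w\le1/\sigma}|w|^{-\delta}\varphi(r_w)$. Summing over dyadic shells
gives $|S|\le C\sigma^{\alpha-2}$. For $|u|\le1$ we expand the terms of
(\ref{wind}) with $r_w\le1/\sigma$ to first order in $u$, and bound the others by
$|\Psi(r)|\le Cr^{-\alpha}$. Summing over dyadic shells again,
\[
|H(t+u)-H(t)-uS|\le C\big(\sigma^{\alpha-2}u^2+\sigma^\alpha\big).
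\]
The case $\sigma=1$ shows that $H$ changes by at most $C$ on any unit interval.
Thus for all real $u$
\begin{equation}
|H(t+u)-H(t)-uS|\le C\big(\sigma^{\alpha-2}\min(u^2,|u|)+\sigma^\alpha\big).
\label{hold}
\end{equation}

Next, $\av{\min(u^2,|u|)}\le C\Delta_\mu$. For $\Delta_\mu\le1$ this follows from
$\min(u^2,|u|)\le C(e^{\delta u}-1-\delta u)$, where the bracket has average
$e^{\delta\Delta_\mu}-1$. For $\Delta_\mu\ge1$ it follows from Jensen's inequality,
\[
\av{|u|}=2\av{u_+}\le\frac2\delta\ln\big(1+e^{\delta\Delta_\mu}\big).
\]
We may assume $\Delta_\mu>0$. Average (\ref{hold}) with
$\sigma=\min(1,\Delta_\mu^{1/2})$. The term $uS$ drops out, leaving
\[
\sup_t|H_\mu(t)-H(t)|\le C\big(\Delta_\mu^{\alpha/2}+\Delta_\mu\big).
\]

\paragraph{Lower bound.}
Write $H_k$ for $H_\mu$ in the centered scheme ERG$_k$, whose density is
\begin{equation}
p_k(u)=(2k+2)\,q\big((2k+2)u+1\big),\qquad q(y)=\frac{2e^{2y}}{(1+e^y)^3}.
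\label{dens}
\end{equation}
Both $q$ and $|q'|$ are at most $Ce^{-|y|}$. Integration by parts and
(\ref{decay}) give
\[
|H_k(t)|=\Big|\int du\,H_1(t+u)\,p_k'(u)\Big|\le Ck\,L^{-\alpha-1}.
\]
Consider a shift with $\Omega(s)\le1$ in the comparison of $\sharp$ with ERG$_k$.
By (\ref{shift}) it has $|s|\le1$, so (\ref{low}) gives
\[
\Omega(s)\ge cT^{-\alpha}-CkT^{-\alpha-1}.
\]
Taking $T$ to be a large fixed multiple of $k$, we find
$\net({\rm ERG}_k,\sharp)\ge ck^{-\alpha}$. The width is of order $k^{-2}$, so
this matches the upper bound. It also proves
$\net_{\max}(\Delta)\ge c\Delta^{\alpha/2}$ for small $\Delta$.

For large $\Delta$ take $u=\pm\Delta$ with equal weights, a scheme of width at
most $\Delta$. If $|s|\ge\Delta/4$, then $\Omega(s)\ge\Delta/4$ by (\ref{shift}).
Otherwise we use $H(t)=\min(t,0)+O(1)$. The difference $H_\mu(t)-H(t+s)$ is at
most $-3\Delta/8+C$ at $t=-s$, and it tends to zero as $t\to+\infty$. In both
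cases $\Omega(s)\ge\Delta/4-C$. Since $\net_{\max}$ is nondecreasing, this
completes the proof. \qed

\section{Nine and more dimensions}

We turn to Theorem 2(b). In ERG$_k$ a single mode contributes
$f(|n|^2/L^2)$ to $\epsilon$, where
\[
f''(x)=\frac{W'(x)}{x}=\frac{2(k+1)x^{2k}}{(1+x^{k+1})^3}.
\]
The function $f(|y|^2)$ is smooth on $\mathbb R^\delta$, and it and all its
derivatives are $O(|y|^{-2k-2})$. By Poisson summation $H_k'$ decreases faster
than any power of $L$. So $H_k$ has a finite limit as $t\to+\infty$. Together
with (\ref{ir}), this shows that the net difference of two ERG schemes is
finite. It also shows that $\osc_TH_j\le C_j$ for all $T>0$. By (\ref{osc}),
\begin{equation}
2\net({\rm ERG}_k,{\rm ERG}_j)\ge\osc_TH_k-C_j\qquad\mbox{for every }T.
\label{red}
\end{equation}
The widths tend to zero as $j,k\to\infty$. It therefore remains only to show that
the right hand side becomes large.

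\paragraph{The case $D\ge10$.}
Replacing $H$ by $H_k$ in the definition of $A(T,\ell)$ gives
\[
A_k(T)=\big\langle e^{-\alpha u}A(Te^u,\ell e^{-u})\big\rangle .
\]
Choose $\eta>0$ so small that, for $|u|\le\eta$, the frequency $\ell e^{-u}$ stays
away from all lengths other than $\ell$. In this range Lemma 2 shows that the
averaged quantity is $a+O(T|u|+T^{-1})$. For $|u|>\eta$ it is at most
$CT^\delta e^{\delta|u|}$, by (\ref{ir}). Using (\ref{dens}), we obtain for large $k$
\[
A_k(T)=a+O\big(T/k+T^{-1}+T^\delta e^{-\eta k}\big).
\]
If $T$ is a small fixed multiple of $k$, then $|A_k(T)|\ge|a|/2$ for large $k$.
As in (\ref{low}), this implies $\osc_TH_k\ge ck^{-\alpha}=ck^{(D-9)/2}$, which is
the required bound.

\paragraph{The case $D=9$.}
Now $\alpha=0$ and $\vartheta=2\pi$, so (\ref{low}) gives only a constant. The
leading part of (\ref{wind}) is a multiple of $\sum_w|w|^{-5}\sin2\pi|w|L$. The
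coefficients are not summable, but this alone proves nothing, as the bounded
series $\sum_m m^{-1}\sin mx$ shows. The same sine phase complicates lattice point
problems in dimensions $1$ mod $4$ \cite{lp}. We exploit linear independence of
frequencies, an idea that goes back to Bochner's work on the critical index
\cite{bochner}. Individual lattice lengths need not be independent, so we group
them into classes.

Let $K\subset\mathbb R$ be the field generated by the entries of a Gram matrix of
$\Gamma^*$. Put $w$ and $w'$ in the same {\em class} if $|w|/|w'|\in K$. The
lengths in a class span a line $V=K|w|$. The sum of the lines of distinct classes
is direct. This is the standard fact from Kummer theory that square roots of
elements in distinct square classes of $K$ are linearly independent over $K$.

\begin{lemma}
For $\delta=5$, each class has density zero in $\Gamma^*$.
\end{lemma}

\begin{proof}
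Cassels' embedding theorem \cite{cassels} states that a finitely generated field
of characteristic zero embeds in $\mathbb Q_p$ for infinitely many primes $p$, with
any prescribed finite set of nonzero elements mapped to units. Apply it to $K$,
the nonzero Gram entries and $|w_0|^2$, where $w_0$ is in the given class.

The Gram determinant is 1. So for these odd $p$, the expression $|w|^2/|w_0|^2$
reduces to a nondegenerate quadratic form on $\mathbb F_p^5$ in the integer
coordinates of $w$. Such a form takes each nonzero value $p^4\pm p^2$ times
\cite[Theorem 6.27]{ln}. It is therefore a nonresidue on a fraction at least
$\frac12(1-p^{-1})(1-p^{-2})>\frac14$ of $\mathbb F_p^5$. On the given class it is a
square in $K$, hence in $\mathbb Z_p$, hence mod $p$. Using $m$ such primes and the
Chinese remainder theorem, the class has upper density at most $(3/4)^m$, for
every $m$.
\end{proof}

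\begin{lemma}
For $D=9$ and every lattice, $\osc_TH\to\infty$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let ${\cal M}$ denote the mean value over $L\in\mathbb R$. Let $Q(L)\ge0$ be a
trigonometric polynomial with arbitrary real frequencies and ${\cal M}[Q]=1$.
The two weights $Q(\pm L)\psi(L/T)/T$ are nonnegative, and their total masses
equal 1 up to errors smaller than any power of $1/T$. Integrate $H$ against their
difference, which has no zero frequency. Lemma 2 gives
\begin{equation}
\liminf_{T\to\infty}\osc_TH\ge\frac1{\pi^3}\sum_w|w|^{-5}\,
{\cal M}\big[Q(L)\sin2\pi|w|L\big].
\label{test}
\end{equation}
We construct $Q$ for which the right hand side is as large as we please.

Choose $X_1,\dots,X_m$ successively. At step $i$, select all vectors with
$X_i\le|w|\le2X_i$ whose classes were not used at earlier steps. Mark their
classes as used, with label $X_i$. Only finitely many classes were used before.
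By Lemma 3 we can take $X_i$ so large that at least half of the shell is
selected. The vectors selected at step $i$ then have $\sum|w|^{-5}\ge c$, with $c$
independent of $i$.

Let $V$ be the line of a used class, with label $X$. The selected lengths in $V$
generate a free abelian group, with a basis $\beta_1,\dots,\beta_r$ say. Take the
product of the Fej\'er kernels in the variables $\beta_1L,\dots,\beta_rL$,
\[
F_V(L)=\sum_{\omega\in V}\kappa(\omega)e^{2\pi i\omega L}\ge0 .
\]
Here $\kappa$ is even and nonnegative, and $\kappa(0)=1$. For kernels of high
enough degree, $\kappa\ge1/2$ on the selected lengths. Put
\[
Q_V(L)=\int_0^\infty dx\;2\pi X\,e^{-2\pi Xx}\,F_V(L-x).
\]
This is a nonnegative trigonometric polynomial of mean 1 with frequencies in $V$.
For every $w$ in the class,
\[
{\cal M}\big[Q_V\sin2\pi|w|L\big]=\kappa(|w|)\,\frac{X|w|}{X^2+|w|^2}\ge0 ,
\]
and for the selected vectors this is at least $1/5$.

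Finally let $Q$ be the product of the $Q_V$ over all used classes. Because the sum
of the lines is direct, ${\cal M}[Q]=1$. For the same reason
${\cal M}[Q\sin2\pi|w|L]$ equals the value just computed if the class of $w$ is
used, and vanishes otherwise. The right hand side of (\ref{test}) is thus at least
$cm/(5\pi^3)$, and $m$ is arbitrary.
\end{proof}

By (\ref{ir}), (\ref{dens}) and dominated convergence, $H_k\to H$ pointwise as
$k\to\infty$. Hence $\liminf_k\osc_TH_k\ge\osc_TH$ for each $T$. Lemma 4 and
(\ref{red}) now complete the proof of Theorem 2. \qed

\section{GUT predictions}

Following \cite{ddg,ktz}, we let the same threshold function govern the gauge
couplings,
\begin{equation}
\alpha_i^{-1}(M_Z)=\alpha_G^{-1}+\frac1{2\pi}
\Big[b_i\ln\frac{\Lambda}{M_Z}+\tilde b_i\big(G_\mu(t)-t\big)\Big],
\label{gut}
\end{equation}
with $b_i=(33/5,1,-3)$ and $\tilde b_i=(3/5,-3,-6)$. The scheme is centered, and
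$\Lambda$ is the unification scale. We take (\ref{gut}) as the definition of the
model, without claiming that every $W$ has a gauge invariant realization.

\begin{theorem}
Fix $R$, $\alpha_1(M_Z)$ and $\alpha_2(M_Z)$. The predictions of (\ref{gut}) in any
scheme $\mu$ satisfy
\begin{equation}
0\le\alpha_3^{-1}(M_Z)\big|_\sharp-\alpha_3^{-1}(M_Z)\big|_\mu\le
\begin{cases}
6\Delta_\mu/(7\pi) & \mbox{for }D=5,\\
C\,(e^{\delta\Delta_\mu}-1) & \mbox{for every }D.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Eliminating $\alpha_G$ and $G_\mu-t$ from (\ref{gut}) gives
\[
\alpha_3^{-1}=\alpha_2^{-1}-\frac56\big(\alpha_1^{-1}-\alpha_2^{-1}\big)
+\frac1{3\pi}\ln\frac{\Lambda}{M_Z}.
\]
The difference to be bounded is therefore $(t_\sharp-t_\mu)/(3\pi)$, where $t_\mu$
is the value of $t$ at unification. Put $U_\mu(t)=10t+18G_\mu(t)$. The input
$\alpha_1^{-1}-\alpha_2^{-1}$ fixes $U_\mu(t_\mu)=U_\sharp(t_\sharp)$. Since
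$G_\sharp$ is convex, $G_\mu\ge G_\sharp$, and hence $t_\mu\le t_\sharp$.

For $D=5$, Theorem 1(a) gives $G_\mu(t)\le G_\sharp(t+\Delta_\mu)+3\Delta_\mu$. So
$U_\sharp(t_\sharp)\le U_\sharp(t_\mu+\Delta_\mu)+44\Delta_\mu$. As
$U_\sharp'\ge28$, we get $t_\sharp-t_\mu\le18\Delta_\mu/7$.

For general $D$ we have $G_\sharp''\le2N\le Ce^{\delta t}$ wherever
$G_\sharp''\neq0$, and $\epsilon_\sharp\ge ce^{\delta t}$ for all $t$. Taylor's
formula gives
\[
G_\mu(t)-G_\sharp(t)\le Ce^{\delta t}\av{e^{\delta u}-1-\delta u}
\le C\epsilon_\sharp(t)\,(e^{\delta\Delta_\mu}-1).
\]
By convexity,
\[
18\,\epsilon_\sharp(t_\mu)(t_\sharp-t_\mu)\le U_\sharp(t_\sharp)-U_\sharp(t_\mu)
=18\,\big(G_\mu(t_\mu)-G_\sharp(t_\mu)\big),
\]
and the second bound follows.
\end{proof}

In five dimensions the predictions for $\alpha_3^{-1}(M_Z)$ in ERG$_1$, ERG$_5$ and
PT therefore differ by at most $0.022$, for any radius. With MOM included they
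differ by at most $0.12$. The prediction stays under control for $D\ge9$ as well,
because a change in $G$ moves the unification scale only after division by the
large slope $\epsilon_\sharp$. What is lost in nine and more dimensions is uniform
control of the running coupling at the level of its finite threshold correction.

All of these statements concern 1-loop order and flat tori. We have not treated
higher loops, or the warped case commented on in \cite{talk}.

\end{document}
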